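# One face count for generalized melonic tensor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom determined the large $N$ limit of tensor models with generalized melonic interactions: the scaling, the leading Feynman graphs, and Gaussianity in the totally unbalanced case. We derive all of this from one identity whose proof takes a paragraph. The Gaussian law comes out in a stronger form, valid for multi-trace observables and with an explicit error exponent. We also obtain Bonzom's matrix model in a few lines.

## 1. Statement

**Bubbles.** Fix $d\ge3$. A *coloured graph* is a bipartite graph, with white and black vertices, in which every vertex meets exactly one edge of each colour $1,\dots,d$. A *bubble* is a connected coloured graph. Put $T\in(\mathbb C^N)^{\otimes d}$ on the white vertices and $\bar T$ on the black ones, and contract the $c$-th indices along the edges of colour $c$. The resulting polynomial is denoted by the same letter as the graph.

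Let $C$ be a non-empty proper set of colours. A *$C$-insertion* at a vertex $w$ (a bidipole insertion in [1]) adds a vertex $v$ of the same type as $w$ and a vertex $\bar v$ of the opposite type. The edges of $w$ with colours in $C$ are transferred to $v$. Then $\bar v$ is joined to $w$ by the colours in $C$, and to $v$ by the other colours.

Complementing $C$ only exchanges the names of $v$ and $w$. So we always take $|C|\le d/2$, with $1\in C$ if $|C|=d/2$. In the latter case $C$ is *balanced*.

A *generalized melonic* (GM) bubble is built from the two-vertex bubble by insertions. It is *totally unbalanced* if none of them is balanced. A single insertion gives the *quartic* bubble $Q_C$.

**The model.** Fix finitely many GM bubbles $B_r$, each with a construction. Let $B_r$ have $V_r=2p_r$ vertices, and put
$$
s_r^*=-\sum_C(d-|C|)=\sum_C|C|-\frac{d(V_r-2)}2,
$$
where the sums run over its $p_r-1$ insertions. Let $\mathbb E$ denote expectation for independent standard complex Gaussian entries. For real $s_r$ and any non-empty coloured graph $A$, define
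$$
U=\sum_r N^{s_r}t_rB_r,\qquad Z=\mathbb E\,e^{-U},\qquad \langle A\rangle=Z^{-1}\,\mathbb E[Ae^{-U}].
$$
As in [1], these are formal power series in the $t_r$. All estimates are coefficientwise.

**Feynman graphs.** A Feynman graph $G$ consists of $b_r$ numbered copies of each $B_r$, possibly one copy of $A$, and a perfect matching of black with white vertices by edges of colour $0$. A *face of colour $c$* is a cycle alternating the colours $0$ and $c$. If $G$ has $F(G)$ faces in all, its weight is
$$
N^{F(G)+\sum_r s_rb_r}\prod_r\frac{(-t_r)^{b_r}}{b_r!}.
$$
By Wick's theorem, $\log Z$ is the total weight of the *vacuum graphs*, the connected graphs without $A$. Likewise, $\langle A\rangle$ is the total weight of the *$A$-graphs*, those in which every component meets $A$.

We use the following notions from [1].

- The large $N$ limit *exists and is non-trivial* if the exponent of $N$ has a finite maximum over vacuum graphs, and each $b_r$ is unbounded among the graphs attaining it.
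- A vacuum graph or $A$-graph is *maximal* if it has the most faces among those with the same $b=(b_r)$.
- A *pairing* $\rho$ of $A$ is an $A$-graph with $b=0$. Let $\Omega=\max_\rho F(\rho)$, and let $\mu$ be the number of maximal pairings.
- An $A$-graph $G$ has the *maximal 2-cut property* if, for some maximal $\rho$, each pair of $\rho$ is joined either by a $0$-edge or through a component of $G-A$ attached to $A$ at those two vertices only.
- A *tree of quartic bubbles* consists of quartic bubbles joined in a tree pattern by disjoint $0$-edges. To *contract* it, delete the ends of these $0$-edges and join the loose edges colour by colour.

In Section 3 we associate with each vacuum graph $G$ a map (ribbon graph) $M(G)$ whose edges are labelled by colour sets. For quartic interactions it is the usual intermediate field map.

**Theorem.**

**(a)** *The large $N$ limit exists and is non-trivial if and only if $s_r=s_r^*$ for all $r$. The leading vacuum graphs are then exactly the maximal ones, and they have order $N^d$.*

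**(b)** *Let $H_r$ be any tree of quartic bubbles that contracts to $B_r$; one exists if $p_r\ge2$. A vacuum graph is maximal if and only if replacing each $B_r$ by $H_r$ gives a maximal graph of the quartic model.*

**(c)** *A vacuum graph $G$ is maximal if and only if $M(G)$ is planar and*

$(*)$ *on each cycle of $M(G)$, loops included, all edges have the same label, and this label is balanced.*

**(d)** *Suppose all $B_r$ are totally unbalanced and $s_r=s_r^*$. Let $\kappa\ge1$ be the minimum of $d-2|C|$ over their insertions. Let $A$ be any coloured graph with $2n$ vertices, connected or not. Then every maximal $A$-graph has the maximal 2-cut property, and*
$$
\langle A\rangle=W^n\,\mathbb E[A]+O(N^{\Omega-\kappa})=N^{\Omega}\bigl(\mu W^n+O(1/N)\bigr),\tag{1}
$$
*where $W$ is the power series defined by*
$$
W=1-\sum_r p_rt_rW^{p_r}.\tag{2}
$$
*That is, the model is Gaussian at large $N$, with covariance $W$.*

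Parts (a) and (b) are Theorem 2 of [1], and (c) is the classification in its Theorem 6. Part (d) contains its Theorem 3. Equation (2) is printed there with the opposite sign of $t_r$; the sign above is the one that matches the weight $e^{-U}$.

## 2. Earlier work and what is new

For ordinary melonic interactions (all $|C|=1$), Gaussian universality is due to Gurau [7] and Bonzom–Gurau–Rivasseau [4]. The quartic model with $d=4$ was treated in [3]; see also [10]. Uniqueness of a non-trivial scaling is due to Lionni [9].

The GM case is due to Bonzom [1], and I know of no other proof of it. His proof has two parts.

- For (a)–(c), it uses a surjection from quartic graphs, a bijection with maps, an unhooking lemma and a monotonicity lemma. These feed a six-step analysis that ends with an induction on cut-vertices.
- For (d), it uses a separate induction with flips, dipole contractions and a case analysis of edge cuts. The conclusion is then transferred from the interactions to the observable. Both steps are sketched, with the details referred to [2].

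The recent papers of Pérez-Sánchez [11] and Smith [12] revisit ordinary melonic interactions. In that case, and for connected $A$, the last expression in (1) is [12, Corollary 1.4]. It is proved there by dipole reduction and a loop equation for a radial variable.

**What is new** is a proof of the whole theorem from the single identity (3) below. It rests on three observations.

1. If bubbles are drawn as ladders, $M(G)$ is visible in $G$ itself, so no passage through the quartic model is needed.
2. An arbitrary observable can be treated as a single vertex of $M(G)$. The count that gives the scaling then gives Gaussianity too. This removes the entire second part of the earlier proof, and its dependence on [2].
3. The identity holds for every spanning tree and every order of the remaining edges. This freedom gives the classification (c).

The first equality in (1) and the extension to disconnected $A$ go beyond [1]. The extension cannot be obtained from large $N$ factorization, which fails for random tensors ([8]; see the introduction of [12] for the complex case).

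The basic tools are classical. Ladders are wiring diagrams for products of transpositions. Comparing an intermediate field map with a spanning tree is standard [3, 5, 6], and the genera of monochromatic submaps are used in [5]. The proofs below assume only Gaussian integration and elementary facts about the genus of a map.

## 3. Ladders

A *ladder* has $p$ vertical *wires*, each running down from a white vertex to a black vertex. It has $p-1$ horizontal *rungs* at distinct heights. Each rung $e$ links two wires and has a label $C_e$. The wires and rungs must be the vertices and edges of a tree.

```
white   o       o       o
        |---C---|       |
        |       |---C'--|
black   *       *       *
```

A ladder defines a coloured graph by the following rule: *colour $c$ travels down the wires, and crosses each rung it meets whose label contains $c$.* The edge of colour $c$ at a white vertex ends where this journey ends.

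**Lemma 1.** *A GM bubble is given by a ladder with one rung labelled $C$ for each $C$-insertion.*

*Proof.* A single wire gives the two-vertex bubble. To perform a $C$-insertion at $w$, add a wire with ends $v,\bar v$ and link it to the wire of $w$ by a rung labelled $C$. Put this rung above all the others if $w$ is white, and below all the others if $w$ is black. ∎

Let $G$ be a vacuum graph or an $A$-graph. Draw each copy of each $B_r$ as its ladder, and leave $A$ as it is. Direct the $0$-edges from black to white.

The wires and $0$-edges join up into directed *circles* and, if $A$ is present, $n$ directed *arcs* from the black vertices of $A$ to its white vertices. The ends of the arcs define a pairing $\rho$ of $A$.

Define a multigraph $M=M(G)$ as follows.

- Each circle is a vertex.
- If $A$ is present, then $A$ together with all the arcs is one further vertex, the *root*.
- The rungs are the edges.

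Every edge of $G$ traces a walk in $M$, so $M$ is connected. For a vacuum graph, the order of the rung ends around each circle makes $M$ a map.

## 4. The count

Put
$$
\delta(G)=F(G)+\sum_r s_r^*b_r=F(G)-\sum_{e\in M}(d-|C_e|).
$$
Let $F_0=d$ for a vacuum graph, and $F_0=F(\rho)$ for an $A$-graph. The travel rule still defines faces when only some of the rungs are present.

**Lemma 2.** *Let $S$ be the edge set of any spanning tree of $M$. Erase all rungs, then restore them one at a time in any order that begins with those of $S$. Let $m_e\ge0$ be the number of colours in which restoring $e$ merges two faces. Then*
$$
\boxed{\ \delta(G)=F_0-\sum_{e\notin S}\bigl(d-2|C_e|+2m_e\bigr).\ }\tag{3}
$$

*Proof.* With no rungs, each circle carries $d$ faces and the root carries $F(\rho)$. Since $M$ has $|S|+1$ vertices, there are $F_0+d|S|$ faces.

Restoring $e$ affects only the colours in $C_e$. In each of them, the faces are cut at the two ends of $e$ and reconnected crosswise. This merges two faces if the ends lie on different faces, and splits one face otherwise. So the number of faces changes by $|C_e|-2m_e$.

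If $e\in S$, its ends lie in different components of the forest restored so far, so $m_e=|C_e|$. Hence
$$
F(G)=F_0+\sum_{e\in S}(d-|C_e|)+\sum_{e\notin S}(|C_e|-2m_e).
$$
Subtracting $\sum_e(d-|C_e|)$ gives (3). ∎

Every summand in (3) is non-negative. Thus $\delta(G)\le F_0$, with equality whenever $M$ is a tree.

Trees occur for every $b$ (non-zero in the vacuum case) and every $\rho$. Indeed, thread one wire of each ladder onto a common circle, or onto one arc of $\rho$, and close every other wire on itself. Therefore
$$
G\text{ is maximal}\iff\delta(G)=\begin{cases}d&\text{for a vacuum graph,}\\ \Omega&\text{for an $A$-graph.}\end{cases}\tag{4}
$$
This holds for any constructions of the $B_r$. Applied to a single bubble, it shows that $s_r^*$ does not depend on the construction.

## 5. Proof of the theorem

### (a) Scaling

By (4), the largest exponent of $N$ among vacuum graphs with a given $b\neq0$ is
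$$
d+\sum_r(s_r-s_r^*)b_r.
$$
This is bounded above exactly when $s_r\le s_r^*$ for all $r$. In that case, if $s_r<s_r^*$ for some $r$, it tends to $-\infty$ as $b_r\to\infty$, so non-triviality fails. If $s_r=s_r^*$ for all $r$, it equals $d$ for every $b$. ∎

### (b) Comparison with the quartic model

The bubble $Q_C$ is the ladder with one rung. Contracting a $0$-edge between two ladders concatenates two wires. So attaching a $Q_C$ at a vertex $w$ and contracting is exactly the insertion step in Lemma 1.

A tree is built by adding leaves. Hence the contractions of trees of quartic bubbles are exactly the GM bubbles with $p\ge2$, which is Theorem 1 of [1]. It also follows that each $H_r$ is a ladder for $B_r$, with $0$-edges spliced into its wires between consecutive rungs.

With these ladders, $G$ and its quartic version have the same faces and the same rungs, hence the same $\delta$. Apply (4) to both. ∎

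### (c) The leading graphs

*Maximality implies $(*)$.* Suppose $\delta(G)=d$, and let $e$ be an edge of a cycle $\gamma$. Choose $S\supseteq\gamma-e$, and restore $e$ immediately after $S$. By (3), $C_e$ is balanced and $m_e=0$.

So for each $c\in C_e$, the two ends of $e$ lie on one face of colour $c$ just before $e$ is restored. That face crosses only rungs of $S$ whose labels contain $c$. The only path in $S$ between the ends of $e$ is $\gamma-e$, so $C_e\subseteq C_f$ for all $f\in\gamma$. Since $e$ was arbitrary, $(*)$ holds.

*Under $(*)$, maximality is planarity.* Let $M_c$ be the spanning submap of $M$ formed by the edges whose labels contain $c$. By the travel rule, its faces are the faces of colour $c$ of $G$. Write $g$ for genus, summed over components.

Take any $S$, and let $e\notin S$. Apply $(*)$ to the cycle in $S+e$: the label $C_e$ is balanced, and for each $c\in C_e$ the ends of $e$ are already connected in the forest $S\cap M_c$. By Euler's formula, restoring $e$ raises the genus in colour $c$ by one if it merges two faces, and preserves it otherwise. So (3) becomes
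$$
\delta(G)=d-2\sum_{c=1}^d g(M_c).
$$
If $M$ is planar, so are its submaps, and $\delta(G)=d$.

Conversely, balanced labels contain the colour $1$, so by $(*)$ every edge outside $M_1$ is a bridge. Deleting bridges preserves $g$, so $g(M)=g(M_1)$. Thus $\delta(G)=d$ forces $M$ to be planar. ∎

### (d) Gaussianity

Every summand in (3) is now at least $\kappa$. Hence
$$
\delta(G)=F(\rho)\ \text{ if $M$ is a tree},\qquad \delta(G)\le\Omega-\kappa\ \text{ otherwise}.\tag{5}
$$
By (4), $G$ is maximal exactly when $M$ is a tree and $\rho$ is maximal.

If $M$ is a tree, no path along rungs and circles links two different arcs, since it would give a cycle through the root. So each arc is either a single $0$-edge or, with everything hanging from it, gives a component of $G-A$ attached only at the two ends of that arc. This proves the maximal 2-cut property.

It remains to count the graphs for which $M$ is a tree. An arc carries a sequence of wires. Each of these is one of the $p_r$ wires of a copy of some $B_r$. Since $M$ has no cycle, the other $p_r-1$ wires of that copy lie on distinct new circles. Deleting such a wire from its circle leaves an arc, to which the same description applies. Conversely, all such recursive choices give trees.

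Give each numbered copy of $B_r$ the weight $-t_r$. The exponential generating function $W$ of an arc, with everything hanging from it, therefore satisfies
$$
W=\sum_{k\ge0}\Bigl(-\sum_r p_rt_rW^{p_r-1}\Bigr)^k,
$$
which is equivalent to (2).

There are $n$ arcs. By (5), the trees contribute exactly
$$
W^n\sum_\rho N^{F(\rho)}=W^n\,\mathbb E[A]
$$
to $\langle A\rangle$. At each order in the $t_r$, the finitely many other graphs contribute $O(N^{\Omega-\kappa})$. This proves (1). ∎

## 6. The matrix model

The remaining headline result of [1], its Theorem 4, rewrites the model as a matrix model. It is proved there with auxiliary tensors, two layers of Hubbard–Stratonovich transformations and an inductive evaluation of a block determinant. With ladders it is one Wick computation.

Take a single interaction $U=N^stB$, and a ladder for $B$ with $p\ge2$ wires. The wires and rungs are the vertices and edges of the plane tree of [1]. The order along a wire is the order around the vertex, starting from its marked corner.

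For each rung $e$, take an independent standard complex Gaussian matrix $X_e$ of size $N^{|C_e|}\times N^{|C_e|}$. It acts on the tensor factors with colours in $C_e$, and as the identity on the others. Put $X_h=X_e$ at one end $h$ of $e$, and $X_{h'}=X_e^\dagger$ at the other end $h'$.

Give the $2p-2$ rung ends signs $\epsilon_h$ with product $-1$, and write $N^st=\lambda^{2p-2}$. For each wire $w$ set
$$
Y_w=\prod_{h\text{ on }w}\lambda\,\epsilon_hX_h,
$$
with the factors acting in order from top to bottom.

**Proposition** ([1, Theorem 4]). *As formal power series in $\lambda$,*
$$
Z=\mathbb E_X\det\Bigl(1-\sum_wY_w\Bigr)^{-1}.
$$

*Proof.* Fix $T$ and put $y_w=\langle T,Y_wT\rangle$. We have $\mathbb E[X_{ab}(X^\dagger)_{a'b'}]=\delta_{ab'}\delta_{ba'}$. So contracting $X_e$ with $X_e^\dagger$ exchanges the colours in $C_e$ between two wires: it draws the rung $e$. Hence
$$
\mathbb E_X\prod_wy_w=-N^stB(T).
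$$

Now consider $\mathbb E_X\prod_wy_w^{k_w}$. A Wick contraction chooses, for each rung, a bijection between the copies of its two wires. Since the ladder is connected, this requires all $k_w$ to equal a common $k$. There are then $k!^{\,p-1}$ contractions. Since the ladder is a tree, each of them assembles $k$ disjoint copies of it. Therefore
$$
\mathbb E_X\exp\sum_wy_w=\sum_{k\ge0}\frac{k!^{\,p-1}}{k!^{\,p}}\bigl(-N^stB(T)\bigr)^k=e^{-U}.
$$
Finally, average over $T$, using $\mathbb E\,e^{\langle T,YT\rangle}=\det(1-Y)^{-1}$. ∎
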